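\documentclass[reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{rmk}{\begin{rem}\rm}{\end{rem}}
\newtheorem*{clm}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\pa}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wra}{\operatorname{wr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\EW}{\operatorname{{\mathbb C}{\mathit w}}}

\begin{document}

\title{A twist formula for the shade number and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shade number of a real algebraic variety with a normal vector
field is shown to satisfy a formula of the type
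``link $=$ writhe $+$ twist'', with the same twist term as the
self-linking number of the real part. Both formulas are read off from
one first order Taylor expansion. Short proofs of Ekholm's theorems, in
projective spaces and in spheres, are obtained. In even dimensions the
shade number is, up to sign, half a normal Euler number. In odd
dimensions it combines with the self-linking number to an integer
invariant, which for curves is Viro's encomplexed writhe.
\end{abstract}

\maketitle

\section{Introduction}

Real projective space of odd dimension bounds in its complexification.
Ekholm~\cite{E} singled out a chain with boundary twice $\R P^{2k+1}$,
the {\em shade}, which is swept out by the complexified real lines
through a point.

Let $V$ be a real $k$-dimensional variety in projective
$(2k+1)$-space. A normal vector field $n$ along its real part $\R V$ can
be used in two ways. Pushing $\R V$ off itself along $n$ gives a
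self-linking number, the {\em wrapping number}. Pushing the complex part
$\C V$ off $\R P^{2k+1}$ along $in$ and intersecting with the shade
gives the {\em shade number}. The central results of~\cite{E} relate the
shade number to an Euler number when $k$ is even, and to the wrapping
number and Viro's encomplexed writhe when $k$ is odd.

We derive all of them from one observation. If $f$ is a local analytic
parameterization of $\R V$, then the vectors
$$
f(u+v)+\delta n(u+v)-f(u)\quad\text{and}\quad
\im f(u+iv)+\delta n(u)
$$
agree to first order in $(v,\delta)$. The wrapping number counts, with
signs, how often the first vector is parallel to a given direction, and
the shade number does the same for the second. So each is the sum of a
{\em writhe term}, which does not involve $n$, and one common
{\em twist term}, see Proposition~\ref{prptwist}. For odd $k$ the twist
terms cancel. For even $k$ the writhe term vanishes and the twist term
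is the Euler number.

\subsection{Real algebraic links and earlier work}
Viro~\cite{V} made the writhe of a real algebraic link independent of
the projection by giving signs to solitary double points. Ekholm's
homological formula for this invariant was later used by
Bj\"orklund~\cite{B} to classify flexible links. Agostini and
Kummer~\cite{AK} describe the invariant in another way, as the degree
of a map from a secant variety.

The real half of Proposition~\ref{prptwist} is a version of the formula
of C\u{a}lug\u{a}reanu~\cite{C} and White~\cite{W}. White treats all
dimensions and finds Euler numbers in the even ones. Dennis and
Hannay~\cite{DH} explain the formula by sorting crossings into local and
non-local ones. The computation of projective linking numbers by cones
is found in~\cite{JV} and~\cite{E}. Ekholm also sorts intersection
points into near and far ones, pairs the far ones, and notes that the
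near ones cancel in odd dimensions
\cite[Remark~5.7, Lemma~5.8, Remark~6.1]{E}. We borrow these ideas.

In~\cite{E}, however, the dependence on $n$ is controlled by obstruction
theory, by three separate computations of the effect of a local twist,
and by a comparison of $n$ with $-n$. The identification with Viro's
invariant then uses special vector fields, chosen differently on
contractible and non-contractible components. The expansion above
replaces all these steps, and treats the sphere together with projective
space. We take only definitions from~\cite{E} and~\cite{V}. The tools are
Sard's theorem and the implicit function theorem.

\section{Statements of main results}

In this section, the invariants are recalled and three theorems are
formulated. They are Theorems 2.6, 2.8, and 2.11 of~\cite{E}. (Numbers
refer to the arXiv version. Its Theorems 2.2 and 2.9, on the range of
the shade number and on jumps at double points, are neither used nor
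reproved here. See also Remark~\ref{rmkrange}.)

\subsection{Shade numbers of armed varieties}
Throughout, $m=2k+1$ and $j=\lfloor k/2\rfloor$. The ambient space $Y$
is either projective space $P^m$ or the {\em real sphere}, that is, the
quadric
$$
Q^m=\{x_0^2=x_1^2+\dots+x_{m+1}^2\}\subset P^{m+1}.
$$
Let $\Pi\colon\C Y\to\C P^m$ be the identity in the first case, and the
branched double cover which forgets $x_0$ in the second. Then
$\Pi^{-1}(\R P^m)=\R Y$. We orient $\R Y$ so that $\Pi$ preserves
orientation.

The {\em shade} with center $p\in\R P^m$ is
$$
\Gamma_p=\Pi^{-1}\Bigl(\bigcup\C l\Bigr),
$$
where $l$ runs over the real lines through $p$. It is oriented so that
$\pa\Gamma_p=2\R Y$. Its class in $H_{m+1}(\C Y,\R Y)$ does not depend
on $p$, since the connected group $SO(m+1)$ moves any shade to any other.

From now on $V\subset Y$ is a real projective variety of pure dimension
$k$ without real singularities. Non-real singular points are allowed.
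Let $n$ be a vector field in $\R Y$ along $\R V$ which is nowhere tangent
to $\R V$. Such fields exist, as the normal bundle has rank $k+1$. The
pair $(V,n)$ is called an {\em armed} variety. Let $\psi_\delta$ be the
flow on $\R Y$ of an extension of $n$, and let $\phi_\delta$ be the flow
on $\C Y$ of an extension of $in$. For small $\delta>0$ the cycle
$\phi_\delta(\C V)$, with the orientation coming from the complex
structure of $\C V$, misses $\R Y$.

\begin{dfn}
The {\em shade number} is
$\sh(V,n)=\tfrac12\,\Gamma_p\bullet\phi_\delta(\C V)$, where $\bullet$
is the intersection number and $\delta>0$ is small.
\end{dfn}

\subsection{Even-dimensional real varieties}
Let $e(\R V,n)$ be the Euler number of the rank $k$ bundle
$\xi=T\R Y/(T\R V\oplus\R n)$ over $\R V$. Its total space is oriented
(\S\ref{orconv}), so $\R V$ need not be orientable.

\begin{thm}\label{thmeven}
If $k=2j$, then $\sh(V,n)=(-1)^j\tfrac12e(\R V,n)$.
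\end{thm}
\noindent
The proof is given in \S\ref{pfeven}.

\subsection{Odd-dimensional real varieties}
Let $k=2j+1$ and let $\R V$ be orientable. Orient its connected
components $K$.

\begin{dfn}
The {\em wrapping number} is
$\wra(\R V,n)=\sum_K\lk(K,\psi_\delta(K))$, where $\delta>0$ is small.
Put
$$
\EW(V)=\wra(\R V,n)+(-1)^j\sh(V,n).
$$
\end{dfn}

A {\em weak rigid isotopy} is a continuous family of real varieties whose
real parts move by an ambient isotopy of $\R Y$. Its members are
understood to have no real singularities, so that $\EW$ is defined along
the family.

\begin{thm}\label{thmodd}
If $k=2j+1$ and $\R V$ is orientable, then $\EW(V)$ is an integer. It
depends neither on $n$ nor on the orientation of $\R V$, and it is
constant under weak rigid isotopies.
\end{thm}
\noindent
The proof is given in \S\ref{pfodd}.

\subsection{Shade number and encomplexed writhe}
A {\em real algebraic link} is a non-singular real curve in $P^3$. Viro's
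invariant is recalled in \S\ref{diagram}.

\begin{thm}\label{thmviro}
The encomplexed writhe of a real algebraic link $V$ is $\EW(V)$.
\end{thm}
\noindent
The proof is given in \S\ref{pfviro}.

\section{Shades in affine charts}

In this section, signs are fixed, and the local intersection numbers
behind $\sh$ and $\wra$ are expressed by one determinant.

\subsection{Orientation conventions}\label{orconv}
We follow~\cite{E}. Boundaries are oriented by putting the outward normal
first. A local intersection number of $A$ and $B$ is the sign of a
positive frame of $A$ followed by one of $B$. Linking numbers are given
by $\lk(A,B)=\frac12C\bullet B$, where $\pa C=2A$. A frame of the total
space of $\xi$ is positive if $n$ followed by it is positive in $\R Y$.
The Euler number is the sum of the local intersection numbers of the zero
section with a transverse section, both given the same local orientation.

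\subsection{Adapted charts}
Fix $p$ and call the points of $\Pi^{-1}(p)$ {\em poles}. A
{\em meridian} is a component of $\Pi^{-1}(\R l-\{p\})$, where $l$ is a
real line through $p$. Thus it is a line with $p$ removed, or half a
great circle between the two poles.

An {\em adapted chart} is a real affine chart $\C^m\subset\C P^m$,
positively oriented on $\R^m$, in which $p$ is the point at infinity of
the last axis. For each $l$ through $p$, some adapted chart contains
$\C l-\{p\}$. If $Y=Q^m$, we compose the chart with $\Pi$. This gives
coordinates on each of two open hemispheres, and holomorphic coordinates
near them. In both cases meridians become lines parallel to the last
basis vector $e_m$.

Write $y=(\hat y,y_m)\in\R^{2k}\times\R$, and call $y$ {\em vertical} if
$\hat y=0$ and $y_m\ne0$. In an adapted chart the shade of $P^m$ consists
of the two half-spaces which make up $\R^m+i\R e_m$. Since $m$ is odd, it
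is oriented at a non-real point $z$ by the frame
\begin{equation}\label{eqframe}
(e_1,\dots,e_m,\ i\im z).
\end{equation}
Each $\C l$ crosses the branch quadric $\sum x_r^2=0$ transversely.
Hence, away from the real points, the shade of $Q^m$ is the oriented
transverse preimage of the shade of $P^m$. Local intersection numbers with
it may therefore be computed after applying $\Pi$.

\subsection{The index}
Let $g$ be a smooth map from an oriented $2k$-manifold to $\R^m$. At a
point where $g$ is vertical, define, in positive local coordinates,
$$
\ind g=\sgn\det(g,\pa_1g,\dots,\pa_{2k}g)=\sgn(g_m\det d\hat g).
$$
It is non-zero exactly when the point is a non-degenerate zero of
$\hat g$, and it is then the local degree of the Gauss map $g/|g|$.

\begin{lma}\label{lmasign}
In an adapted chart the following holds, at points of non-zero index.
\begin{itemize}
\item[{\rm (a)}] An oriented $2k$-manifold $t\mapsto z(t)$ in
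$\C Y-\R Y$ meets $\Gamma_p$ where $g=\im z$ is vertical. The local
intersection number is $(-1)^k\ind g$.
\item[{\rm (b)}] Let $k$ be odd, and let $A,B\subset\R Y$ be disjoint
closed oriented $k$-manifolds which miss the poles. A pair
$(a,b)\in A\times B$ on a common meridian contributes $\ind g$ to
$2\lk(A,B)$, where $g(a,b)=b-a$. No other pair contributes.
\end{itemize}
\end{lma}

\begin{proof}
(a) Append the vectors $\pa_rz$ to \eqref{eqframe}. Their real parts may
be dropped, which leaves
$(e_1,\dots,e_m,ig,i\pa_1g,\dots,i\pa_{2k}g)$. The frame
$(e_1,\dots,e_m,ie_1,\dots,ie_m)$ has sign $(-1)^{m(m-1)/2}=(-1)^k$.

(b) Each point of $A$ cuts its meridian into two arcs which run to the
poles. These arcs sweep out a chain $C$ with $\pa C=2A$. If $u$ and $v$
are positive coordinates on $A$ and $B$, then $C$ is oriented at $b$ by
$(a-b,\pa_ua)$. So the intersection with $B$ has the sign of
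$(-g,-\pa_ug,\pa_vg)$, which is $(-1)^{k+1}\ind g=\ind g$.
\end{proof}

\section{Generic shades, writhes, and twists}

In this section, three signed counts are attached to an armed variety and
a center $p$. The shade number and the wrapping number are then expressed
through them.

\subsection{Three counts}\label{counts}
Consider the following maps to $\R^m$, defined locally by means of
adapted charts.
\begin{itemize}
\item On the smooth non-real points of $\C V$, let $g^\C(z)=\im z$. We
orient by $(u_1,\dots,u_k,v_1,\dots,v_k)$, where $u+iv$ are holomorphic
coordinates. This is $(-1)^j$ times the complex orientation. The map is
vertical at the points of $\Gamma_p$.
\item If $k$ is odd and $\R V$ is orientable, let $g^\R(a,b)=b-a$ on
pairs of distinct points of the same component $K$. We use the product
orientation of $K\times K$. The map is vertical at the pairs on a common
meridian.
\item On $T\R V$, let $h(u,w)=f'(u)w+n(u)$, where $f$ is a local
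parameterization of $\R V$ and $w\in\R^k$. We orient by $(u,w)$. The map
never vanishes, and it is vertical where its value is tangent to a
meridian.
\end{itemize}
None of these orientations depends on an orientation of $\R V$. Let
$$
W_\C,\qquad W_\R,\qquad \tau
$$
be the sums of the indices of $g^\C$, $g^\R$, and $h$, respectively, over
all points where they are vertical. Every such point determines a line
through $p$, and we fix one adapted chart for each line. Only $\tau$
involves $n$.

\subsection{Generic shades}
Call $p$ {\em generic} for $(V,n)$ if
\begin{itemize}
\item[(G1)] $\R V$ contains no pole and is tangent to no meridian,
\item[(G2)] $\Gamma_p$ contains no singular point of $V$, and
\item[(G3)] all indices in \S\ref{counts} are non-zero.
\end{itemize}

\begin{lma}\label{lmagen}
Almost every $p$ is generic.
\end{lma}

\begin{proof}
Let $l_t$ be a smooth family of real lines in $P^m$, parameterized by a
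manifold $M$. By Sard's theorem, almost every $p$ is a regular value of
$$
\{(t,q):q\in\R l_t\}\to\R P^m,\qquad (t,q)\mapsto q.
$$
If $\dim M<2k$, this means that no $l_t$ contains $p$. If $\dim M=2k$,
let $g(t)$ be a direction vector of $l_t$ in an adapted chart. The lines
cross the hyperplane at infinity transversely at the points $[g(t)]$. So
regularity means that $t\mapsto[g(t)]$ is a local diffeomorphism wherever
it takes the value $p$, that is, $\ind g\ne0$.

The set $\Pi(\R V)$ has measure zero and its tangent lines form a family
of dimension $2k-1$. This gives (G1). A non-real point $z$ determines the
real line through $\Pi(z)$ and its conjugate, which has direction
$\im z$. Letting $z$ run through the strata of the singular set gives
(G2). Letting it run through the smooth points gives (G3) for $g^\C$. For
$g^\R$ use the lines through $\Pi(a)\ne\Pi(b)$, and for $h$ the lines
through $f(u)$ with direction $h(u,w)$.
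\end{proof}

\subsection{The twist formula}

\begin{prp}\label{prptwist}
If $p$ is generic, then the sums in \S\ref{counts} are finite, and
\begin{align}
(-1)^{k+j}\,2\sh(V,n)&=W_\C+\tau,\label{eqsh}\\
2\wra(\R V,n)&=W_\R+\tau
\qquad\text{($k$ odd, $\R V$ orientable).}\label{eqwr}
\end{align}
\end{prp}

\begin{proof}
We prove both formulas at once. For \eqref{eqsh}, put
$$
X=\C V,\qquad g_\delta(z)=\im\phi_\delta(z),\qquad W=W_\C,
$$
and let $Z_\delta\subset X$ be the set where $\phi_\delta(z)\in\Gamma_p$.
For \eqref{eqwr}, put
$$
X=\bigcup\nolimits_KK\times K,\qquad
g_\delta(a,b)=\psi_\delta(b)-a,\qquad W=W_\R,
$$
and let $Z_\delta\subset X$ be the set where $\psi_\delta(b)$ lies on the
meridian of $a$. In adapted charts, $Z_\delta$ is given by
$\hat g_\delta=0$. By Lemma~\ref{lmasign}, it suffices to show that for
small $\delta>0$ the indices of $g_\delta$ on $Z_\delta$ are non-zero and
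add up to $W+\tau$.

The space $X$ is compact, and as $\delta\to0$ the sets $Z_\delta$ can
accumulate only on $Z_0$. The set $Z_0$ consists of the points counted by
$W$ and of a copy of $\R V$, namely the real part or the diagonal.

Let $f$ be a real analytic local parameterization of $\R V$. As $V$ has
no real singularities, $X$ has positive coordinates $(u,v)$ near the copy
of $\R V$, given by
$$
z=f(u+iv),\qquad\text{respectively}\qquad (a,b)=(f(u),f(u+v)).
$$
In both cases $g_\delta(u,v)$ is smooth in $(u,v,\delta)$, and
\begin{equation}\label{eqtaylor}
g_\delta(u,v)=f'(u)v+\delta n(u)+O(|v|^2+\delta^2).
\end{equation}
By (G1), $\hat f'(u)$ is injective. Hence there is a constant $c$ such
that, for small $|v|$ and small $\delta\ge0$,
\begin{equation}\label{eqbound}
\hat g_\delta(u,v)=0\quad\Longrightarrow\quad|v|\le c\delta.
\end{equation}

{\em Points far from $\R V$.} By \eqref{eqbound} with $\delta=0$, the set
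$Z_0-\R V$ is compact. By (G2) and (G3) it consists of non-degenerate
zeros of $\hat g_0$, so it is finite. By the implicit function theorem,
each of its points has exactly one point of $Z_\delta$ nearby, with the
same index. These points contribute $W$.

{\em Points near $\R V$.} Substitute $v=\delta w$. By \eqref{eqtaylor},
$$
h_\delta(u,w)=\delta^{-1}g_\delta(u,\delta w)
$$
extends smoothly to $\delta=0$, and $h_0=h$ {\em in both cases}. The
rescaling does not change indices, and by \eqref{eqbound} only bounded
$w$ need be considered. The zeros of $\hat h$ form a compact set, again
because $\hat f'(u)$ is injective. They are non-degenerate by (G3), hence
finite in number. By compactness and the implicit function theorem, the
zeros of $\hat h_\delta$ correspond bijectively to those of $\hat h$,
with the same indices. These points contribute $\tau$.
\end{proof}

\subsection{Symmetry}

\begin{lma}\label{lmasym}
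The points counted by $W_\C$ come in pairs $z,\bar z$, and those counted
by $W_\R$ in pairs $(a,b),(b,a)$. The two indices in a pair are equal if
$k$ is odd and opposite if $k$ is even.
\end{lma}

\begin{proof}
Each of the two involutions multiplies the orientation by $(-1)^k$. Each
also replaces $g$ by $-g$, and $\ind(-g)=-\ind g$ because $m$ is odd.
\end{proof}

\section{Real varieties}

In this section, the three theorems are deduced from
Proposition~\ref{prptwist}. The center $p$ is always generic.

\subsection{Proof of Theorem~\ref{thmeven}}\label{pfeven}
By Lemma~\ref{lmasym}, $W_\C=0$. In view of \eqref{eqsh}, it remains to
show that $\tau=e(\R V,n)$. Both numbers depend only on the smooth
submanifold $\R V$ and on $n$, and both double when we lift from
$\R P^m$ to $S^m$. So we may work in $S^m$.

The unit vector field along the meridians, pointing to one of the poles,
projects to a section $s$ of $\xi$. By (G1), $s(u_0)=0$ if and only if
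$h(u_0,w_0)$ is vertical for some $w_0$, and this $w_0$ is unique. Near
such a point, $s$ is a nowhere vanishing function times the class of the
constant vector $-h(u_0,w_0)$. The function does not affect the local
intersection number, since $\xi$ has even rank. Now $h(u,w_0)$ projects
to zero in $\xi$ for every $u$. So we may replace $s$ by the class of
$$
h(u,w_0)-h(u_0,w_0),
$$
whose derivative at $u_0$ is the class of $\pa_uh$. The local
intersection number is therefore the sign of
$$
\det(n,f',\pa_uh)=\det(h,\pa_wh,\pa_uh)=\det(h,\pa_uh,\pa_wh),
$$
where the last step uses that $k$ is even. This sign is $\ind h$.\qed

\subsection{Proof of Theorem~\ref{thmodd}}\label{pfodd}
Since $k$ is odd, subtracting \eqref{eqsh} from \eqref{eqwr} gives
\begin{equation}\label{eqEW}
\EW(V)=\tfrac12(W_\R-W_\C).
\end{equation}
This is an integer by Lemma~\ref{lmasym}. The right-hand side involves
neither $n$ nor the orientation of $\R V$. By Lemma~\ref{lmagen}, one
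center is generic for any two given vector fields. Hence $\EW(V)$ is
independent of both choices.

Let $V_t$ be a weak rigid isotopy and fix $t_0$. Choose a vector field
$n$ on all of $\R Y$ which arms $V_{t_0}$, and use the flows of $n$ and
of one extension of $in$ for all $t$. Near a real point of $V_{t_0}$,
which is a smooth point, the nearby $\C V_t$ are graphs of holomorphic
maps. As $t\to t_0$ these converge uniformly, hence with all derivatives.
So, for $t$ near $t_0$, the field $n$ arms $V_t$ and \eqref{eqtaylor}
holds uniformly in $t$. Since $n$ is not tangent, \eqref{eqtaylor} gives
$g_\delta\ne0$ for $0<\delta\le\delta_0$, with $\delta_0$ independent of
$t$. Thus the cycles $\phi_{\delta_0}(\C V_t)$ move continuously in
$\C Y-\R Y$, and each component $K_t$ stays disjoint from
$\psi_{\delta_0}(K_t)$. Both $\sh$ and $\wra$ are therefore constant near
$t_0$.\qed

\subsection{Viro's local writhes}\label{diagram}
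Let $V$ be a real algebraic link. Project it from a real point $p$ so
that $\C V$ is immersed with transverse double points only. Such centers
form an open dense set. Let $l$ be the line over a real double point. In
an adapted chart containing $\C l-\{p\}$, the projection is
$z\mapsto\hat z$, and the definitions of \cite[\S\S2.1--2.3]{V} read as
follows.
\begin{itemize}
\item At a {\em crossing}, $l$ meets $V$ in two real points $a$ and $b$.
Suppose that they lie on the same component, and let $\dot a$ and
$\dot b$ be tangent vectors along an orientation of it. The local writhe
is $\sgn\det(\dot a,b-a,\dot b)$.
\item At a {\em solitary} point, $l$ meets $V$ in non-real points $z$ and
$\bar z$. Orient $\R l$ as the boundary of the half of $\C l$ which
contains $z$. Orient $\R^2$ so that its intersection number in $\C^2$
with the projected branch through $z$ is $+1$. The local writhe is the
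sign of the resulting orientation of $\R^2\times\R l$. It is the same for
$z$ and $\bar z$.
\end{itemize}
The {\em encomplexed writhe} is the sum of these local writhes. As
in~\cite{E}, crossings between different components are left out.

\subsection{Proof of Theorem~\ref{thmviro}}\label{pfviro}
A small motion of $p$ preserves the double points and their signs, so we
may assume that $p$ is also generic in our sense. The crossings and the
solitary points are then the pairs of Lemma~\ref{lmasym}. By
\eqref{eqEW}, they contribute $\ind g^\R$ and $-\ind g^\C$, respectively,
to $\EW(V)$.

At a crossing,
$$
\ind g^\R=\sgn\det(b-a,-\dot a,\dot b)=\sgn\det(\dot a,b-a,\dot b),
$$
which is the local writhe.

At a solitary point, choose $z$ with $\im z_3>0$. Then $\R l$ is oriented
by $e_3$, so the local writhe is the sign of the frame
$(e_1,e_2,\pa_u\hat z,\pa_v\hat z)$ of $\C^2$. The frame
$(e_1,e_2,ie_1,ie_2)$ is negative. Hence the local writhe is
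$-\sgn\det d(\im\hat z)=-\ind g^\C$.\qed

\section{Examples}

In this section, the signs are tested on linear spaces, and a remark on
curves without real points is added.

\subsection{An armed linear space}
Use coordinates $[x,y]=[x_0,\dots,x_k,y_0,\dots,y_k]$ on $P^m$. Let
$V=\{y=0\}$, and let $n$ be the velocity of $[x,tx]$ at $t=0$.

\begin{clm}
$\sh(V,n)=(-1)^{k+j}\frac12$. If $k$ is odd, then $\wra(\R V,n)=\frac12$
and $\EW(V)=0$.
\end{clm}

\begin{proof}
Let $p$ be the point whose only non-zero coordinate is $y_0$. The lines
joining two points of $\C V$ lie in $\C V$ and miss $p$, so the writhe
terms vanish. The map $h$ is vertical only over $x=[1,0,\dots,0]$. In the
adapted chart $x_0=1$, with coordinates
$(y_1,\dots,y_k,x_1,\dots,x_k,y_0)$, we have $h(u,w)=(u,w,1)$. Thus
$\tau=1$.
\end{proof}

For $k=2$ this is the value $-\frac12$ found in \cite[\S8.2]{E}.

\subsection{Plane curves without real points}
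A complex curve $D\subset\C P^3$ without real points has the shade number
$\frac12\Gamma_p\bullet D$. For a line it is $\pm\frac12$, because the
projected line meets $\R P^2$ once and transversely.

\begin{rmk}\label{rmkrange}
Suppose that $D$ has degree $d$ and lies in a plane $H$. If $H$ is real,
a center $p\notin H$ shows that the shade number is $0$. Otherwise the
real points of $H$ form a line $\R l$. Join $D$ by a pencil in $H$ to a
union of $d$ lines which cuts out the same divisor on $\C l$. No member
has real points, so the shade number of $D$ is at most $\frac12d$ in
absolute value. In particular, no curve of degree $2$ has shade number
$\pm2$. The assertion in Theorem~2.2 of the arXiv version of~\cite{E},
that the values $\pm\frac12d^2$ are attained, thus fails for $k=1$,
$d=2$. This has no bearing on the theorems above.
\end{rmk}

\end{document}
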